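\documentclass{amsart}
\usepackage{amssymb,amsmath}

\def\CX{{\mathbb C}}
\def\RX{{\mathbb R}}
\def\QX{{\mathbb Q}}
\def\ZX{{\mathbb Z}}
\def\LX{{\mathbb L}}
\def\SL{{\rm SL}}
\def\calA{{\mathcal A}}
\def\calC{{\mathcal C}}
\def\calH{{\mathcal H}}
\def\calM{{\mathcal M}}
\def\calN{{\mathcal N}}
\def\calT{{\mathcal T}}
\def\calU{{\mathcal U}}
\def\d{\partial}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[Differential transcendence of accessory parameters]{Differential transcendence of accessory parameters\\ and of the Weil-Petersson metric}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the K\"ahler potentials of the Weil-Petersson metric and the lengths of closed geodesics satisfy no algebraic differential equation on Teichm\"uller space. We deduce that the accessory parameters of Klein and Poincar\'e satisfy none beyond the integrability conditions of Zograf and Takhtajan, and we find all algebraic differential equations of the uniformizing map of a punctured sphere.
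\end{abstract}
\maketitle

\section{Introduction}
Let
\begin{equation}\label{fuchs}
\frac{d^2y}{dx^2}+\frac12\,Q\,y=0,\qquad Q=\sum_{i=1}^{n-1}\Bigl(\frac{1}{2(x-z_i)^2}+\frac{c_i}{x-z_i}\Bigr),
\end{equation}
be a Fuchsian equation with $n\ge4$ singular points $z_1,\ldots,z_{n-3}$, $z_{n-2}=0$, $z_{n-1}=1$ and $\infty$, where $Q=\frac{1}{2x^2}+O(x^{-3})$ at infinity. This condition determines $c_{n-2}$ and $c_{n-1}$. The remaining coefficients are the {\em accessory parameters}. For exactly one choice of them, a ratio $w$ of two solutions is inverse to a universal covering of the punctured sphere by the upper half-plane. The {\em accessory parameter problem}, which goes back to Klein and Poincar\'e \cite{Po}, is to determine these values $c_1,\ldots,c_{n-3}$ as functions of the punctures.

The functions $c_i$ are real-analytic and not holomorphic \cite{Kr}. They have been studied numerically \cite{KRV} and through series coming from conformal field theory \cite{HJ2}. The main exact result, conjectured by Polyakov and proved by Zograf and Takhtajan \cite{ZT1}, is that $c_i=-\frac1{2\pi}\d S/\d z_i$ for a real function $S$, the Liouville action. Hence
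\begin{equation}\label{ZT}
\frac{\d c_i}{\d z_j}=\frac{\d c_j}{\d z_i},\qquad
\frac{\d\bar c_i}{\d\bar z_j}=\frac{\d\bar c_j}{\d\bar z_i},\qquad
\frac{\d c_i}{\d\bar z_j}=\frac{\d\bar c_j}{\d z_i}\qquad(1\le i,j\le n-3).
\end{equation}
The same authors showed that a constant multiple of $S$ is a K\"ahler potential of the Weil-Petersson metric. In this form the problem makes sense in every genus.

Periods, theta constants and isomonodromic deformations are all determined by algebraic differential equations in the moduli, and one would like to solve the accessory parameter problem in the same sense. We prove that this is impossible. {\em On every Teichm\"uller space of positive dimension, the partial derivatives of all orders of a Weil-Petersson potential are algebraically independent, even over the field generated by all holomorphic and antiholomorphic functions. The same holds for the length of any closed geodesic.} In particular, every algebraic differential equation satisfied by the accessory parameters is a consequence of (\ref{ZT}). The closest earlier results known to us are the theorem of Dumas and Kent that Bers slices are Zariski-dense \cite{DK}, which excludes relations involving no derivatives, and the theorem of Cantat and Loray on the Galois groupoid of the sixth Painlev\'e equation \cite{CL}, which concerns the isomonodromy foliation. To our knowledge it was not known, even for $n=4$, whether the accessory parameter satisfies an algebraic differential equation.

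Our method has a point in common with the parameterized Schlesinger theorem of Mitschi and Singer \cite{MS}, which we use in Section 5. Differential relations with respect to parameters persist under analytic continuation, so that few of them can exist when the monodromy is dense in the Kolchin topology. That theorem says nothing directly about the $c_i$, which are single-valued and belong to the ground field of (\ref{fuchs}). We work with the {\em linearization} of a hypothetical relation. The connection coefficients of the hypergeometric equation, with the exponents as parameters, produce solutions of the linearized equation near the boundary of moduli space. These solutions are multivalued, and their analytic continuations are Kolchin-dense in the additive group.

In Section 2, we expand the rational functions on moduli space in Fenchel-Nielsen coordinates and isolate the part played by the Gamma function. In Section 3, we prove a version of H\"older's theorem and use it to construct solutions of linearized relations. In Section 4, we show that these solutions are dense and prove the main theorem. In Section 5, we return to (\ref{fuchs}) and treat the accessory parameters, the map $w$, and the classical case of four real singular points.

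\section{Parameterized pairs of pants}
Let $Y$ be a hyperbolic pair of pants. Its ends, labelled $0,1,\infty$, are geodesics of lengths $2\pi\mu_0$, $2\pi\mu_1$, $2\pi\mu_\infty$, where length zero means a cusp. We assume $\mu_0>0$. The {\em seams} of $Y$ are the three simple geodesic arcs that join the ends in pairs and are orthogonal to the boundary. Choose a developing map $w$ into the upper half-plane so that the end $0$ lifts to the imaginary axis, $Y$ lies to its right, and the seam from $0$ to $1$ starts at $w=i$. The function
\[\zeta=(w/i)^{i/\mu_0}\]
maps a collar of this end onto an annulus $1\le|\zeta|<R$. We use it to attach the disk $|\zeta|\le1$ to $Y$. Doing the same at the other geodesic ends and filling in the cusps, we obtain a sphere. Let $x$ be the coordinate on it that takes the values $0,1,\infty$ at the three centers. The reflection of $Y$ in its seams extends to $x\mapsto\bar x$. Thus the seam from $0$ to $1$, prolonged by radii of the disks, is the interval $(0,1)$.

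The formula $w=i\zeta^{-i\mu_0}$ and its analogues continue $w$ to a locally univalent multivalued function on $\CX\setminus\{0,1\}$. Its Schwarzian derivative $\{w,x\}\,dx^2$ has a double pole with leading coefficient $(1+\mu_e^2)/2$ at each $e\in\{0,1,\infty\}$. Therefore $w$ is a ratio of two solutions of the Riemann equation with exponent differences $i\mu_0,i\mu_1,i\mu_\infty$. A basis of solutions is
\begin{gather*}
y_\pm=x^{(1\pm i\mu_0)/2}(1-x)^{(1+i\mu_1)/2}F_\pm,\\
F_\pm={}_2F_1\Bigl(\frac{1\pm i\mu_0+i\mu_1+i\mu_\infty}2,\frac{1\pm i\mu_0+i\mu_1-i\mu_\infty}2;1\pm i\mu_0;x\Bigr).
\end{gather*}

\begin{lemma}\label{coord}
The function $u=x\exp\bigl(\frac1{i\mu_0}\log(F_+/F_-)\bigr)=x+O(x^2)$ is holomorphic near $(\mu,x)=(0,0)$ in $\CX^3\times\CX$, and its Taylor coefficients in $x$ lie in $\CX(\mu)$. For real $\mu$ as above, $\zeta=ru$ near $x=0$, for some $r=r(\mu)>0$.
\end{lemma}

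\begin{proof}
The functions $F_\pm$ are holomorphic near $(0,0)$, have Taylor coefficients in $\CX(\mu)$, and coincide when $\mu_0=0$. This gives the first statement. Next, $w$ is a M\"obius function of $y_-/y_+=u^{-i\mu_0}$, and both are multiplied by $e^{2\pi\mu_0}$ when $x$ turns around $0$. They are therefore proportional, and so are $\zeta$ and $u$. Both $\zeta$ and $u$ have positive derivative at $x=0$.
\end{proof}

To compute $r$ we use the odd functions, holomorphic near $s=0$,
\[f_0(s)=\frac1i\log\frac{\Gamma(1+is)}{\Gamma(1-is)},\qquad f_1(s)=\frac1i\log\frac{\Gamma((1+is)/2)}{\Gamma((1-is)/2)}.\]
Put $\Theta(\mu)=-2f_0(\mu_0)+\sum_{\pm,\pm}f_1(\mu_0\pm\mu_1\pm\mu_\infty)$. This function vanishes when $\mu_0=0$, so $\Theta/\mu_0$ is holomorphic near $\mu=0$.

\begin{prop}\label{radius}
If $\mu$ is small enough, then $2\mu_0\log r=\pi+\Theta(\mu)$.
\end{prop}

\begin{proof}
Continue $w=ir^{-i\mu_0}y_-/y_+$ along $(0,1)$, and let $w_+,w_-$ be the fixed points of its monodromy around $x=1$. The seam develops into the unit circle. If $\mu_1>0$, then $w_\pm$ are the endpoints of a geodesic orthogonal to this circle. If $\mu_1=0$, both are equal to $1$. In either case $w_+w_-=1$. On the other hand, the connection formula of Gauss gives, for $\sigma=\pm$,
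\[w_\sigma=ir^{-i\mu_0}\,\frac{\Gamma(1-i\mu_0)}{\Gamma(1+i\mu_0)}\prod_\pm
\frac{\Gamma\bigl((1+i\mu_0+\sigma i\mu_1\pm i\mu_\infty)/2\bigr)}{\Gamma\bigl((1-i\mu_0+\sigma i\mu_1\pm i\mu_\infty)/2\bigr)}.\]
The formula remains valid for $\mu_1=0$, because the monodromy of $y_\pm$ depends continuously on $\mu$. Hence $-r^{-2i\mu_0}e^{i\Theta}=1$, that is,
\[2\mu_0\log r=(2m+1)\pi+\Theta(\mu)\]
for some integer $m$. Recall that $\Theta=O(\mu_0)$.

By the collar lemma \cite{Bu}, we may take $R=e^{\phi/\mu_0}$ with $\tan\phi=1/\sinh(\pi\mu_0)$, so that $\phi=\pi/2-O(\mu_0)$. The map $\zeta\mapsto x$ is univalent on $|\zeta|<R$ and omits $1$ and $\infty$. Koebe's theorem gives $R\le4r$. Hence $m\ge0$ for small $\mu$.

For small $\mu$, the function $u$ maps a neighborhood of $x=0$ conformally onto a disk of fixed radius. If $m\ge1$ and $\mu$ is small, this disk contains the circle $|u|=r^{-1}e^{\pi/(2\mu_0)}$. On that circle $w$ is real, whereas all branches of $w$ map $Y$ into the upper half-plane. The circle must therefore lie in one of the attached disks. As it separates $0$ from $1$ and $\infty$, that disk is $|u|\le r^{-1}$, which is absurd. Thus $m=0$.
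\end{proof}

Let $\calT$ be the Teichm\"uller space of hyperbolic surfaces of genus $g$ with $n$ cusps, of dimension $d=3g-3+n\ge1$, and let $M_{g,n}$ be the moduli space. We write $\ell_\gamma$ for the length of a closed geodesic $\gamma$, and $\lambda_\gamma=\ell_\gamma/2\pi$.

Fix a pants decomposition $\gamma_1,\ldots,\gamma_d$ and put $\lambda_j=\lambda_{\gamma_j}$. For each side of each $\gamma_j$, label the ends of the adjacent pair of pants so that this side is the end $0$. We write $Z,\zeta,u,r$ for the corresponding $x,\zeta,u,r$, and use primes for the other side of $\gamma_j$. A point of $\calT$ is obtained by gluing the pants along the circles $|\zeta|=1$ by $\zeta\zeta'=e^{i\theta_j}$. Here $(\lambda,\theta)\in\RX_{>0}^d\times\RX^d$ are real-analytic coordinates on $\calT$, and the Fenchel-Nielsen twists are, up to a common sign, $\lambda_j\theta_j$. By Lemma \ref{coord} and Proposition \ref{radius}, for small $\lambda$ the gluing reads
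\begin{equation}\label{rho}
uu'=e^{i\theta_j-\rho_j(\lambda)},\qquad
\rho_j=\frac1{\lambda_j}\Bigl(\pi-2f_0(\lambda_j)+\frac12\sum_\nu f_1(\nu(\lambda))\Bigr),
\end{equation}
where $\nu$ runs over eight linear forms depending on $j$. The function $\rho_j-\pi/\lambda_j$ is holomorphic near $\lambda=0$. Let $\calN$ be a set of representatives, up to sign, of the nonzero forms that occur for the various $j$. Each has one of the shapes
\begin{equation}\label{shapes}
\lambda_a,\qquad2\lambda_a,\qquad\lambda_a\pm\lambda_b,\qquad2\lambda_a\pm\lambda_b,\qquad\lambda_a\pm\lambda_b\pm\lambda_c
\end{equation}
with distinct indices.

Let $C_0$ be the stable curve obtained by pinching all the $\gamma_j$. Its components are spheres with three special points. Opening the nodes by $ZZ'=q_j$ gives a Kuranishi family $\calC^0$ of $C_0$ over a neighborhood of $0$ in $\CX^d$ (\cite{ACG}, Chapter XI). Opening them by $uu'=p_j$, with $|u|,|u'|<\epsilon$ for a small fixed $\epsilon$, gives a holomorphic family $\calC$ over a neighborhood of $(\lambda,p)=(0,0)$ in $\CX^{2d}$. By the universal property there are a unique holomorphic germ $q=q(\lambda,p)$ and a unique isomorphism $\varphi:\calC\to q^*\calC^0$ extending the identity of $C_0$. Over $p=0$ the family $\calC$ is trivial, so there $q=0$ and $\varphi$ is the identity.

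Consider a component of $C_0$, with a coordinate $x$ that puts its special points at $0,1,\infty$. Outside the disks $|Z|<\epsilon/4$ around its nodes, we may write
\[\varphi=x+\sum_{\alpha\ne0}\xi_\alpha(\lambda,x)\,p^\alpha.\]

\begin{prop}\label{plumb}
Each $\xi_\alpha$ lies in $\CX(\lambda)[x,\frac1x,\frac1{1-x}]$. Moreover $q_j/p_j$ is a convergent series in $\CX(\lambda)[[p]]$ with constant term $1$.
\end{prop}

\begin{proof}
At a marked point, let $Z$ be a M\"obius function of $x$ that permutes $0,1,\infty$ and vanishes at this point, and put $u=Z$. At every special point, expand
\[b=\log\frac{Z\circ\varphi}{u}=\sum_{m\in\ZX}b_m(\lambda,p)\,u^m\]
on the circle $|u|=\epsilon/2$, choosing the branch with $b_0(\lambda,0)=0$. The $b_m$ are holomorphic near $(0,0)$. At a marked point, $b_{-m}=0$ for $m\ge1$, since $\varphi$ fixes the point. At the $j$-th node, for small $(\lambda,p)$, the map $\varphi$ sends the neck of $\calC$ into the chart $ZZ'=q_j$. On smooth fibers $q_j\ne0$, so $b$ extends holomorphically over the neck and $e^{b(u)+b'(p_j/u)}=q_j/p_j$. Therefore
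\begin{equation}\label{match}
b_{-m}=-p_j^m\,b'_m\quad(m\ge1),\qquad q_j=p_j\,e^{b_0+b'_0}.
\end{equation}

We argue by induction on $|\alpha|$, on all components at once. The coefficient of $p^\alpha$ in $b$ is
\[\xi_\alpha\,\frac{d\log Z}{dx}+R_\alpha,\]
where $R_\alpha$ is a polynomial over $\CX[x,\frac1x,\frac1{1-x}]$ in the $\xi_\beta$ with $|\beta|<|\alpha|$. By the induction hypothesis and Lemma \ref{coord}, the coefficient of $p^\beta$ in any $b_m$ lies in $\CX(\lambda)$ when $|\beta|<|\alpha|$. By (\ref{match}), the coefficient of $p^\alpha$ in $b_{-m}$, for $m\ge1$, then lies in $\CX(\lambda)$, and it vanishes for $m>|\alpha|$. So $\xi_\alpha\,d\log Z/dx$ extends meromorphically to the special point, with a polar part defined over $\CX(\lambda)$.

Thus $\xi_\alpha\,\d/\d x$ is a rational vector field, regular outside $0,1,\infty$. The sheaf of vector fields vanishing at these three points is ${\mathcal O}(-1)$, which has no cohomology. Hence such a field is determined by the three polar parts, through linear formulas with constant coefficients. This completes the induction. The statement on $q_j$ now follows from (\ref{match}).
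\end{proof}

\begin{cor}\label{expand}
Let $z$ be a rational function on $M_{g,n}$. There are holomorphic germs $A,B$ at $(\lambda,p)=(0,0)$, both lying in $\CX(\lambda)[[p]]$, with $B\ne0$, such that $z=A/B$ at $p_j=e^{i\theta_j-\rho_j(\lambda)}$ for all small $\lambda\in\RX_{>0}^d$ and all $\theta\in\RX^d$.
\end{cor}

\begin{proof}
On the base of $\calC^0$, the function $z$ is a quotient of convergent series in $q$. Substitute $q(\lambda,p)$ and use (\ref{rho}).
\end{proof}

The hypergeometric description of a pair of pants, with the Gamma quotient of Proposition \ref{radius}, is found in Hadasz and Jask\'olski \cite{HJ1}, and the coordinate $\zeta$ is the one used by F\i rat \cite{Fi}. We have included a proof because we need the exact branch and the case of cusps. For asymptotic expansions of the Weil-Petersson metric by other methods, see \cite{MZ}.

\section{Linearized relations}

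\subsection{A version of H\"older's theorem}
Let $k_1$ be the field of meromorphic germs at $\lambda=0$ generated over $\CX$ by the $\lambda_j$, the $e^{2\pi\lambda_j}$, and the functions
\[f_0^{(m)}(\lambda_j)\quad(j\ne1,\ m\ge0),\qquad f_1^{(m)}(\nu(\lambda))\quad(\nu\in\calN,\ m\ge0).\]
Let $k$ be obtained from $k_1$ by adjoining the $f_0^{(m)}(\lambda_1)$, $m\ge0$. Both fields are stable under the $\d/\d\lambda_j$. The next lemma is a variant of H\"older's theorem \cite{Ho}. The reduction to a linear relation in its proof is a standard device of difference algebra (compare \cite{HS}, Section 3).

\begin{lemma}\label{holder}
The functions $f_0^{(m)}(\lambda_1)$, $m\ge0$, are algebraically independent over~$k_1$.
\end{lemma}

\begin{proof}
With $\psi=\Gamma'/\Gamma$ we have
\[f_0'(s)=\psi(1+is)+\psi(1-is),\qquad f_1'(s)=\tfrac12\psi\bigl(\tfrac{1+is}2\bigr)+\tfrac12\psi\bigl(\tfrac{1-is}2\bigr).\]
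These functions are meromorphic on $\CX$, and $s\mapsto s+2i$ changes each of them by a rational function. Their poles are simple and form the sets $i\ZX\setminus\{0\}$ and $i(2\ZX+1)$ respectively. In both cases the residue is $i$ in the upper half-plane and $-i$ in the lower half-plane.

We first show that all the $f_0^{(m)}(\lambda_j)$ and $f_1^{(m)}(\nu(\lambda))$, with $m\ge1$, $1\le j\le d$ and $\nu\in\calN$, are algebraically independent over $\CX(\lambda)$. If not, take a minimal dependent subfamily $y_1,\ldots,y_N$. Its ideal of relations in $\CX(\lambda)[Y_1,\ldots,Y_N]$ is principal. Choose a generator $P$ in which some monomial of highest total degree has coefficient $1$. A translation $\sigma\in\Pi=(2i\ZX)^d$ acts on the polynomial ring through its action on $\CX(\lambda)$ and by $Y_a\mapsto Y_a+(\sigma y_a-y_a)$. It preserves the ideal, so $\sigma P=P$ by our normalization. The partial derivatives of $P$ in the $Y_a$, of all orders, are then invariant as well, and one of them has degree exactly one. The $\Pi$-invariant elements of $\CX(\lambda)$ are constant. We obtain a $\Pi$-periodic function
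\[\Psi=\sum a_\iota y_\iota+R,\qquad a_\iota\in\CX\ \text{ not all zero},\quad R\in\CX(\lambda).\]

Suppose that derivatives of $f_0(\lambda_j)$ occur in $\Psi$, the highest having order $m$ and coefficient $a\ne0$. No member of our family other than these derivatives has a pole along a hyperplane $\lambda_j=2il$ with $l\in\ZX$, and $R$ has none when $|l|$ is large. For such $l$, the coefficient of $(\lambda_j-2il)^{-m}$ in $\Psi$ is
\[{\rm sign}(l)\,i\,a\,(-1)^{m-1}(m-1)!.\]
This contradicts periodicity. So only derivatives of the $f_1(\nu(\lambda))$ occur. By (\ref{shapes}), the only proportional pairs in $\calN$ are of the form $\lambda_a,2\lambda_a$. Hence the families of hyperplanes $\nu\in i(2\ZX+1)$ have no common member for distinct $\nu$. The same comparison of leading coefficients, far up and far down in one family, again contradicts periodicity.

The field $k_1$ is generated by members of the family just considered, other than the $f_0^{(m)}(\lambda_1)$, and by finitely many further elements. It follows that $k$ has infinite transcendence degree over $k_1$. If $f_0(\lambda_1)$ satisfied an algebraic differential equation over $k_1$ with respect to $\d/\d\lambda_1$, this degree would be finite.
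\end{proof}

\subsection{Formal expansions and derivations}
Let $\calA$ be the ring of holomorphic germs $\Phi(\lambda,p,\tilde p)$ at $0\in\CX^{3d}$ whose Taylor coefficients in $(p,\tilde p)$ lie in $k$. The substitution
\begin{equation}\label{subst}
p_j=e^{i\theta_j-\rho_j(\lambda)},\qquad\tilde p_j=e^{-i\theta_j-\rho_j(\lambda)}
\end{equation}
turns $\Phi$ into a real-analytic function on the connected open set $U_\eta\subset\calT$ where all $\lambda_j<\eta$, for small $\eta$. We identify two functions that agree on some $U_\eta$.

\begin{lemma}\label{unique}
The substitution (\ref{subst}) is injective on $\calA$. The $2d$ functions $\theta_j$ and $E_j=e^{\lambda_j\theta_j}$ are algebraically independent over its image.
\end{lemma}

\begin{proof}
Let $\Phi=\sum a_{\alpha\beta}(\lambda)p^\alpha\tilde p^\beta$ be a nonzero holomorphic germ that vanishes after substitution. Multiplying $p_j$ and $\tilde p_j$ by holomorphic units, we may assume $\rho_j=\pi/\lambda_j$. Choose $v\in\RX_{>0}^d$ such that the $1/v_j$ are linearly independent over $\QX$ and no nonzero $a_{\alpha\beta}$ vanishes identically on the line $\CX v$. Almost every $v$ will do. Among the sums $\alpha+\beta$ with $a_{\alpha\beta}\ne0$, exactly one, say $e$, minimizes $\sum e_j/v_j$, and the other values exceed this minimum by a fixed amount. Put $\lambda=sv$ and let $s\to0^+$. The Cauchy estimates give, for some $\kappa_0>0$ and every $\theta$,
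\[\sum_{\alpha+\beta=e}a_{\alpha\beta}(sv)\,\exp\bigl(i(\alpha-\beta)\cdot\theta\bigr)=O\bigl(\exp(-\kappa_0/s)\bigr).\]
The left side is holomorphic at $s=0$, so it vanishes identically. The exponents $\alpha-\beta$ in this sum are distinct, so each $a_{\alpha\beta}(sv)$ in it is zero. This contradicts the choice of $v$ and $e$.

For the second statement, replace $\theta$ by $\theta+2\pi m$, with $m\in\ZX^d$, in a polynomial relation. The coefficients do not change, and the functions $m^\alpha\exp(2\pi\sum\beta_j\lambda_jm_j)$ of $m$ are linearly independent since all $\lambda_j>0$.
\end{proof}

Fix a transcendence basis $z_1,\ldots,z_d$ of the function field of $M_{g,n}$. For $g=0$ we take the singular points of (\ref{fuchs}). The $z_i$ are meromorphic on $\calT$ and are local coordinates on a dense open set. Let $\calM$ be the field of functions on $\calT$ that are locally quotients of complex-valued real-analytic functions, with the derivations $\Delta=\{\d_{z_i},\d_{\bar z_i}\}$. Let $K=\CX(z,\bar z)$. The {\em linearization} of a differential polynomial $P\in K\{y\}$ at $F\in\calM$ is the operator
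\[L_{P,F}=\sum_\alpha\frac{\d P}{\d(\d^\alpha y)}(F)\;\d^\alpha,\]
where $\d^\alpha$ runs over the monomials in $\Delta$.

Let $\omega$ be the Weil-Petersson K\"ahler form and $J$ the complex structure of $\calT$. Wolpert's formula \cite{Wo} states that, for every pants decomposition,
\begin{equation}\label{wolpert}
\omega=\kappa\sum_j\lambda_j\,d\lambda_j\wedge d\theta_j
\end{equation}
with a constant $\kappa\ne0$. For $\gamma=\gamma_1$ put $V_\gamma=J\,\d/\d\theta_1$. Since $\omega$ has type $(1,1)$, we get
\begin{equation}\label{contract}
\omega(V_\gamma,\cdot)=\kappa\lambda_\gamma\,d\lambda_\gamma\circ J=i\kappa\lambda_\gamma(\d\lambda_\gamma-\bar\d\lambda_\gamma).
\end{equation}
Thus $V_\gamma$ is a nonzero constant multiple of $\lambda_\gamma\,{\rm grad}\,\lambda_\gamma$. (It is an infinitesimal grafting along $\gamma$; see \cite{Mc}.) Finally, let $G=\omega(\d_{z_1},\d_{\bar z_1})\in\calM$.

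\begin{prop}\label{linear}
Let $\gamma$ be a simple closed geodesic, $h(s)$ a polynomial, $H(s)$ a primitive of $s\,h(s)$, and $P\in K\{y\}$.
\begin{itemize}
\item[1)] If $P(G)=0$, then $L_{P,G}\bigl(\d_{z_1}\d_{\bar z_1}H(\lambda_\gamma)\bigr)=0$ on $\calT$.
\item[2)] If $F=\cosh(\ell_\beta/2)$ for some closed geodesic $\beta$ and $P(F)=0$, then $L_{P,F}\bigl(h(\lambda_\gamma)\,V_\gamma F\bigr)=0$ on $\calT$.
\end{itemize}
\end{prop}

\begin{proof}
Complete $\gamma=\gamma_1$ to a pants decomposition, and write $h=h(\lambda_1)$ and $V=V_\gamma$. Let $\LX$ be the field of functions generated by the image of $\calA$ and by the $\theta_j,E_j$. By Lemma \ref{unique} it embeds in an algebraic closure $\hat\LX$ of
\[{\rm Frac}\bigl(k[[p,\tilde p]]\bigr)(\theta,E),\]
where the $\theta_j,E_j$ are now indeterminates. For a monomial $\mathfrak m=p^\alpha\tilde p^\beta$ put $\rho_{\mathfrak m}=\sum_j(\alpha_j+\beta_j)\rho_j$. The rules
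\begin{gather*}
\d_{\lambda_j}(a\mathfrak m)=\Bigl(\frac{\d a}{\d\lambda_j}-a\frac{\d\rho_{\mathfrak m}}{\d\lambda_j}\Bigr)\mathfrak m,\qquad
\d_{\theta_j}(a\mathfrak m)=i(\alpha_j-\beta_j)\,a\mathfrak m\qquad(a\in k),
\end{gather*}
applied termwise, and the usual rules for $\theta_j$ and $E_j=e^{\lambda_j\theta_j}$, define $2d$ commuting derivations of $\hat\LX$. On $\LX$ they are the coordinate derivations. By Corollary \ref{expand}, $\LX$ contains the $z_i$ and $\bar z_i$. Inverting their Jacobian matrix, we see that $V$ and the elements of $\Delta$ are $\LX$-linear combinations of the $\d_{\lambda_j},\d_{\theta_j}$. They therefore act on $\hat\LX$. By (\ref{wolpert}), $G\in\LX$.

Lemma \ref{holder} allows us to define a $k_1$-derivation $D$ of $k$ by
\[D\bigl(f_0^{(m)}(\lambda_1)\bigr)=-\tfrac12\,\frac{d^m}{d\lambda_1^m}(\lambda_1h)\qquad(m\ge0).\]
It commutes with the $\d/\d\lambda_j$, as one checks on generators. By (\ref{rho}), $D\rho_1=h$ and $D\rho_j=0$ for $j\ne1$. Extend $D$ to $\hat\LX$ by the termwise rule $D(a\mathfrak m)=(Da-a\,D\rho_{\mathfrak m})\mathfrak m$ and by $D\theta_j=DE_j=0$. The extension commutes with the $\d_{\lambda_j}$ and $\d_{\theta_j}$.

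By Corollary \ref{expand}, $z_i$ is a quotient of series in $p$ alone and $\bar z_i$ is a quotient of series in $\tilde p$ alone. The coefficients of these series lie in $\CX(\lambda)$, where $D$ vanishes. Hence
\[Dz_i=ih\,\d_{\theta_1}z_i=h\,Vz_i,\qquad D\bar z_i=-ih\,\d_{\theta_1}\bar z_i=h\,V\bar z_i.\]
The derivation $\delta=hV-D$ thus vanishes on $K$. For $\d\in\Delta$, the commutator $[\delta,\d]$ is an $\hat\LX$-linear combination of the $\d_{\lambda_j},\d_{\theta_j}$ that kills all $z_i,\bar z_i$. It is therefore zero. Consequently, for any $F\in\hat\LX$,
\begin{equation}\label{key}
P(F)=0\quad\Longrightarrow\quad L_{P,F}(\delta F)=\delta\bigl(P(F)\bigr)=0.
\end{equation}

We now compute $\delta G$. Formula (\ref{wolpert}) expresses $G$ through the $\lambda_j,\theta_j$ and their $\Delta$-derivatives. Since $\delta$ commutes with $\Delta$ and agrees with $hV$ on the $\lambda_j,\theta_j$, the element $\delta G$ is the value on $(\d_{z_1},\d_{\bar z_1})$ of the Lie derivative of $\omega$ along $hV$. By (\ref{contract}), this Lie derivative is
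\[d\bigl(h\,\omega(V,\cdot)\bigr)=i\kappa\,d(\d-\bar\d)H(\lambda_\gamma)=-2i\kappa\,\d\bar\d H(\lambda_\gamma).\]
So (\ref{key}) gives the identity of 1) in $\LX$, that is, on some $U_\eta$. By analytic continuation it holds on $\calT$.

For 2), recall that the holonomy of the surface is assembled from the groups of the pants, whose normalized generators have entries algebraic in the $e^{2\pi\lambda_j}$, and from translations of lengths $\lambda_j\theta_j$ (see \cite{Ma}). Hence $F$ is algebraic over $\CX(e^{2\pi\lambda_j},E_j:1\le j\le d)$. The embedding of $\LX$ in $\hat\LX$ extends to $\LX(F)$, and the extension commutes with the derivations because $\LX(F)/\LX$ is algebraic. Moreover $DF=0$, so $\delta F=h\,VF$. We conclude as before.
\end{proof}

The derivations $\delta$ play the role of the exponential torus in the density theorem of Ramis, whose parameterized version is due to Dreyfus \cite{Dr}. They are symmetries of the formal local expansion that do not come from loops.

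\section{A density theorem on Teichm\"uller space}
The mapping class group has finitely many orbits of simple closed geodesics. The functions $\lambda_\gamma$ are therefore the branches of finitely many multivalued functions on moduli space. The next lemma will show that this monodromy is large enough to make the solutions found in Proposition \ref{linear} Kolchin-dense in the additive group, which means that no nonzero linear differential operator kills them all.

\begin{lemma}\label{dense}
Let $X\in\calT$. A homogeneous polynomial on $T^*_X\calT\otimes_\RX\CX$ that vanishes at $d\lambda_\gamma$ for every simple closed geodesic $\gamma$ is zero.
\end{lemma}

\begin{proof}
By a theorem of Thurston (\cite{Th}, Theorem 5.1), the differential of the logarithm of length embeds the space of projective measured laminations with compact support in $T^*_X\calT$ as the boundary of a convex neighborhood of $0$. Simple closed geodesics are dense in that space. So the rays spanned by the $d\lambda_\gamma$ are dense in the real cotangent space, and the polynomial vanishes on this space.
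\end{proof}

For $X\in\calT$, let $\calH$ be the field generated by the germs at $X$ of all holomorphic functions and their complex conjugates.

\begin{definition}
A real-analytic germ at $X$ is {\em differentially transcendental} if its derivatives $\d_z^\alpha\d_{\bar z}^\beta$ of all orders, including order zero, are algebraically independent over $\calH$.
\end{definition}

A holomorphic change of coordinates acts on the derivatives of order at most $m$ by an invertible matrix over $\calH$. The definition may therefore be read in any local holomorphic coordinates.

An element is {\em differentially algebraic} over a $\Delta$-field if it satisfies at least one nonzero differential polynomial equation over it. We shall use two standard facts (\cite{Ko}, Chapter II, \S8): the differentially algebraic elements form a $\Delta$-field, and a differentially algebraic extension of a differentially algebraic extension is differentially algebraic.

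\begin{theorem}\label{main}
Let $3g-3+n\ge1$. At every point of $\calT$, the following germs are differentially transcendental:
\begin{itemize}
\item[1)] every local K\"ahler potential of the Weil-Petersson metric,
\item[2)] the length $\ell_\beta$ of every closed geodesic $\beta$.
\end{itemize}
\end{theorem}

\begin{proof}
A holomorphic germ is killed by $\d_{\bar z_1}$ and an antiholomorphic one by $\d_{z_1}$. So $\calH$ is differentially algebraic over $K$, and it suffices to show that our germs are not differentially algebraic over $K$. If a potential $\Phi$ were, so would be $G$, which is a constant multiple of $\d_{z_1}\d_{\bar z_1}\Phi$. If $\ell_\beta$ were, so would be $\cosh(\ell_\beta/2)$.

Let $F$ be $G$ or $\cosh(\ell_\beta/2)$, and suppose that $P(F)=0$ near some point, with $0\ne P\in K\{y\}$. The relation then holds on all of $\calT$. Choose $P$ of least total degree. Some partial derivative of $P$ is a nonzero polynomial of smaller degree, so it does not vanish at $F$. Hence $L=L_{P,F}$ is not zero. Let $m$ be its order and $\sigma$ its principal symbol. Choose $X\in\calT$ at which the $z_i$ are local coordinates, the coefficients of $L$ are analytic, and $\sigma\ne0$. In the second case we also require $dF\ne0$ at $X$, which is possible since $\ell_\beta$ is not constant. Note that $L$ and $X$ do not depend on any pants decomposition.

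Let $\gamma$ be a simple closed geodesic, $s_0=\lambda_\gamma(X)>0$, and let $\xi$ be the value of $d\lambda_\gamma$ at $X$. If $F=G$, apply Proposition \ref{linear} with $H(s)=s^2(s-s_0)^{m+2}$ and evaluate at $X$. Only the terms of highest order survive, and we find
\[\sigma(\xi)\,\xi(\d_{z_1})\,\xi(\d_{\bar z_1})=0.\]
If $F=\cosh(\ell_\beta/2)$, apply it with $h(s)=(s-s_0)^m$. By (\ref{contract}) we find
\[\sigma(\xi)\,\langle\xi,dF\rangle=0,\]
where the bracket is the Weil-Petersson inner product. In each case the left side is a nonzero homogeneous polynomial in $\xi$ that does not depend on $\gamma$. This contradicts Lemma \ref{dense}.
\end{proof}

\begin{cor}\label{metric}
In any local holomorphic coordinates, the differential ideal of relations over $\calH$ among the coefficients $g_{i\bar j}$ of the Weil-Petersson metric is generated by the K\"ahler conditions $\d_lg_{i\bar j}=\d_ig_{l\bar j}$ and $\bar\d_lg_{i\bar j}=\bar\d_jg_{i\bar l}$.
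\end{cor}

\begin{proof}
Modulo these conditions, the ring of differential polynomials in the $g_{i\bar j}$ is a polynomial ring with one variable for each mixed derivative of a potential. These derivatives are algebraically independent over $\calH$.
\end{proof}

In particular, a polynomial identity among the Weil-Petersson metric, its curvature and the covariant derivatives of its curvature holds for all K\"ahler metrics of the same dimension.

\begin{cor}
For closed surfaces of genus $g\ge2$, the regularized determinant of the hyperbolic Laplacian is differentially transcendental on $\calT$.
\end{cor}

\begin{proof}
Let $F$ be this determinant and $\tau$ the period matrix. By \cite{ZT2}, a constant multiple of $\log(F/\det{\rm Im}\,\tau)$ is a Weil-Petersson potential. Since $\det{\rm Im}\,\tau\in\calH$, this potential is differentially algebraic over $\calH\langle F\rangle$. So $F$ is not differentially algebraic over $\calH$.
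\end{proof}

\section{The accessory parameter problem}
We now take $g=0$ and $d=n-3$, and return to the uniformizing equation (\ref{fuchs}).

\begin{theorem}\label{accessory}
The Liouville action $S$ and each of the accessory parameters $c_1,\ldots,c_d$ are differentially transcendental. The differential ideal of all relations over $\calH$ among $c_1,\ldots,c_d,\bar c_1,\ldots,\bar c_d$ is generated by (\ref{ZT}).
\end{theorem}

\begin{proof}
By \cite{ZT1}, a constant multiple of the real function $S$ is a Weil-Petersson potential, and $c_i=-\frac1{2\pi}\d_{z_i}S$. Modulo (\ref{ZT}), the ring of differential polynomials in the $c_i,\bar c_i$ is a polynomial ring with one variable for each derivative of $S$ of positive order. All the statements now follow from Theorem \ref{main}.
\end{proof}

Thus no $c_i$ can be reached from holomorphic and antiholomorphic functions of the punctures by finitely many algebraic operations, differentiations, and solutions of nontrivial algebraic differential equations, ordinary or partial.

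Once the coefficients of (\ref{fuchs}) are understood, the theorem of Mitschi and Singer applies to its solutions. Let $w=y_1/y_2$ be a germ of the inverse of the covering map, where the solutions $y_1,y_2$ depend real-analytically on the punctures.

\begin{cor}\label{developing}
The derivatives of $S$, $w$, $\d_xw$ and $\d_x^2w$ of all orders with respect to $z,\bar z$ are algebraically independent over $\calH(x)$. Hence the only algebraic differential equations in $x,z,\bar z$ satisfied by $w$ and the $c_i,\bar c_i$ are the consequences of $\{w,x\}=Q$, of $\d_xc_i=\d_x\bar c_i=0$ and of (\ref{ZT}).
\end{cor}

\begin{proof}
Regard $z,\bar z$ as $2d$ independent complex parameters. Let $\calU$ be a differentially closed extension of the field of meromorphic germs in these parameters. It contains $\calH$ and $S$. Equation (\ref{fuchs}) has parameterized regular singularities. By Theorem 4.2 of \cite{MS}, its parameterized Picard-Vessiot group over $\calU(x)$ is the Kolchin closure in $\SL_2(\calU)$ of the monodromy group. The latter is not virtually solvable, so it is Zariski-dense.

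By Cassidy's theorem \cite{Ca}, a proper Kolchin-closed, Zariski-dense subgroup of $\SL_2(\calU)$ is conjugate to a group of matrices killed by some nonzero $\calU$-linear combination of the elements of $\Delta$. Such a combination would kill all the traces $\pm2\cosh(\ell_\gamma/2)$. This is impossible, since the $d\ell_\gamma$ span the cotangent space by Lemma \ref{dense}. The group is therefore $\SL_2(\calU)$.

The $\Delta$-transcendence degree of the parameterized Picard-Vessiot extension equals the differential dimension of its group (\cite{HS}, Proposition 6.26), which is $3$. Since $y_2^2\,\d_xw\in\calU$, the extension is algebraic over the $\Delta$-field generated over $\calU(x)$ by $w,\d_xw,\d_x^2w$. These three elements are thus $\Delta$-independent over $\calU(x)$. Together with Theorem \ref{accessory} this proves the first statement. The second follows on using $\{w,x\}=Q$ to eliminate the higher $x$-derivatives of $w$.
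\end{proof}

Theorem \ref{accessory} does not by itself exclude differential equations along special real submanifolds. We end with the most classical of these: $n=4$, with singular points $0,t,1,\infty$ and $0<t<1$. Here $w$ maps the upper half of the $x$-plane onto an ideal quadrilateral. Write $c(t)$ for the accessory parameter at $x=t$.

\begin{theorem}\label{real}
The function $c(t)$ satisfies no nontrivial algebraic ordinary differential equation over $\CX(t)$ on any subinterval of $(0,1)$.
\end{theorem}

\begin{proof}
Put $a=t(t-1)c$, so that
\[Q(x)=\frac1{2x^2}+\frac1{2(x-t)^2}+\frac1{2(x-1)^2}-\frac1{x(x-1)}+\frac a{x(x-1)(x-t)}.\]
As $a$ is analytic on $(0,1)$, it suffices to treat $a$ near $t=0$. Let $\gamma_1$ separate $0,t$ from $1,\infty$, and drop the index $1$. The fiber $ZZ'=q$ of $\calC^0$ is the $Z$-sphere punctured at $0,q,1,\infty$. Hence $t=q=p+O(p^2)$ lies in $\CX(\lambda)[[p]]$ by Proposition \ref{plumb}. For $\theta=0$ the surface has a reflection fixing all four cusps. So $t$ is real there, and it runs through all small positive values as $\lambda\to0$.

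On the pair of pants with cusps $1,\infty$, the chain rule for the Schwarzian derivative gives
\[Q(\varphi)\,(\d_x\varphi)^2+\{\varphi,x\}=\frac{1+\lambda^2}{2x^2}+\frac1{2(x-1)^2}-\frac{1+\lambda^2}{2x(x-1)}.\]
Put $x=-1$ and solve for $a$. By Proposition \ref{plumb}, $a$ is the value at $p=e^{-\rho(\lambda)}$ of a convergent series in $\CX(\lambda)[[p]]$. Setting $p=0$ shows that this series is $\frac12(1-\lambda^2)+O(p)$.

The proof of Lemma \ref{unique} shows that the substitution $p=e^{-\rho(\lambda)}$ is injective on the elements of $\calA$ that do not involve $\tilde p$: the leading sum in that proof then has a single term. We may therefore compute in $k((p))$, with the commuting derivations $\d_\lambda$ and $D$ from the proof of Proposition \ref{linear}. The derivation
\[\delta=\frac{Dt}{\d_\lambda t}\,\d_\lambda-D\]
kills $t$, and so commutes with $d/dt=(\d_\lambda t)^{-1}\d_\lambda$. Denote by subscripts the partial derivatives of a series in the independent variables $\lambda,p$. Then $Dt=-hp\,t_p$ and $Da=-hp\,a_p$, whence
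\[\delta a=h\,N,\qquad N=\frac{p\,(a_pt_\lambda-t_pa_\lambda)}{\d_\lambda t}.\]
The function $N$ does not depend on $h$, and it is not zero because $a_pt_\lambda-t_pa_\lambda=\lambda+O(p)$. Suppose that $a$ satisfies an algebraic differential equation, and take one of least degree. As in (\ref{key}), its linearization is a nonzero linear ordinary differential operator that kills $\lambda^mN$ for every $m\ge0$. These functions are linearly independent over $\CX$, which is impossible.
\end{proof}

Our results concern functions. They leave open the arithmetic question of which algebraic configurations of punctures have algebraic accessory parameters.

\end{document}
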